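\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The R-matrix of the affine Yangian revisited]
{A short construction of the R-matrix of the affine Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the two meromorphic $R$--matrices that
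Appel, Gautam and Wendlandt attach to a pair of category $\cO$ modules over
an affine Yangian. The triangular factor block--diagonalizes one operator,
and the abelian factor is the exponential of one Laplace integral. The
argument is uniform in the type, and needs neither a reduction to rank one
nor prior knowledge of the Drinfeld coproduct. We also show that their
theorem needs a correction: at nonzero level, a natural family of
$R$--matrices satisfying the cabling identities cannot both be translation
invariant and tend to the identity. We obtain each of these two properties
by including or omitting an explicit central factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Fix an affine Kac--Moody algebra $\g$ of type other than $\mathsf A_1^{(1)}$
and $\mathsf A_2^{(2)}$, and consider the category $\cO$ of its Yangian
$Y_\hbar(\g)$. An $R$--matrix for this category is a natural way of
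exchanging the factors of a tensor product. It depends on a spectral
parameter, and solves the quantum Yang--Baxter equation
\begin{equation}\label{qybe}\tag{QYBE}
\RR_{12}(s_1)\RR_{13}(s_1+s_2)\RR_{23}(s_2)
=\RR_{23}(s_2)\RR_{13}(s_1+s_2)\RR_{12}(s_1).
\end{equation}
The main theorem of Appel, Gautam and Wendlandt \cite[Thm.~2.2]{AGW} asserts
that $\cO$ has two meromorphic $R$--matrices. The purpose of this paper is
to give a simpler proof of that theorem, and to correct its statement.

\subsection{}
In finite type, the $R$--matrix is due to Drinfeld \cite{Dr}, as a formal
series in $s^{-1}$. Khoroshkin and Tolstoy \cite{KT} proposed a
factorization
\begin{equation}\label{gauss}
\RR(s)=\RR^+(s)\,\RR^0(s)\,\RR^-(s)
\end{equation}
with triangular outer factors and an abelian middle one. Gautam and Toledano
Laredo \cite{GTL3} resummed $\RR^0(s)$, and showed that it is a braiding for
the Drinfeld coproduct. Together with Wendlandt \cite{GTLW}, they obtained
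$\RR^-(s)$ as a twist from the standard coproduct to the Drinfeld one.

The paper \cite{AGW} carries this plan over to affine type. It is the closest
earlier work, and contains the only earlier treatment of this case known to
us. We keep the factorization \eqref{gauss}.

\subsection{}
The theorem of \cite{AGW} lists six properties, recalled in Section
\ref{ss:list}. They cannot all hold on the whole of $\cO$. Translation
invariance forces $\log\RR(s)$ to contain a central term of size $s\log s$,
proportional to the product of the two levels, and then $\RR(s)$ does not
tend to the identity (Theorem \ref{ss:nogo}).

We therefore do not prove the statement as printed. We prove it up to one
explicit central factor, which is entire, invertible, and trivial at level
zero (Theorem \ref{ss:main}). With this factor, all the algebraic identities
hold. Without it, all the asymptotic statements hold, and only translation
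invariance is lost. The rationality theorem \cite[Thm.~2.3]{AGW} holds
unchanged.

\subsection{}
The proof is shorter than that of \cite{AGW} in four places.
\begin{enumerate}[label=(S\arabic*)]
\item The factor $\RR^-(s)$ is built from one element $T$ of the Yangian. In
\cite[\S5]{AGW}, the coproduct of such an element is computed explicitly. We
need only know that its off--diagonal part does not depend on $s$, and we
see this from a leading coefficient.
\item The intertwining property of $\RR^-(s)$ is obtained in \cite{AGW} from
the theory of the Drinfeld coproduct, a reduction to rank one, and the
$\mathfrak{sl}_2$ case treated in \cite{GTLW}. Here it follows from the
equation $n^2=\pm n$, and the Drinfeld coproduct is an output.
\item One positivity estimate replaces the case--by--case verifications of
\cite[App.~B, C]{AGW}.
\item The factor $\RR^0(s)$ is defined by an integral, from which its
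identities are read off. No existence or uniqueness theorem for difference
equations, as in \cite[App.~A]{AGW}, is required.
\end{enumerate}

\subsection{}
Several ideas are borrowed. The recursion for $\RR^-(s)$ is that of
\cite{GTLW}. The existence of an element like $T$ in affine type is a
discovery of \cite{AGW}. So are the statement of Proposition \ref{ss:Theta},
the two commutators from which its proof starts, the use of the Laplace
transform, and the argument of Section \ref{ss:ratproof}. Producing Cartan
currents by inverting the quantum Cartan matrix is familiar from
\cite{FH}; see \cite{Zh} for a recent application to triangular
$R$--matrices in finite type. Diagonalizing the Cartan currents on a tensor
product is the idea behind the algebraic stable maps of Hernandez \cite{He}.
Finally, singular central terms like ours occur in the
$\Gamma$--normalization of the geometric $R$--matrix of Maulik and Okounkov
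\cite[\S6.1]{MO}.

No result of \cite{AGW}, \cite{GTL3} or \cite{GTLW} is used. The construction
quotes two facts about Yangians: the commutation relation \eqref{comm}, and
the existence of the tensor product \cite{GNW}, without which the theorem
cannot be stated.

\section{Main results}

\subsection{}\label{ss:list}
Rescaling the generators identifies $Y_\hbar(\g)$, for $\hbar\in\C^\times$,
with $Y=Y_1(\g)$, and replaces $s$ by $s/\hbar$. We therefore take $\hbar=1$.
For $V\in\cO$, let $V(s)$ be its shift by $s$, and put
$V_1\otimes_sV_2=V_1(s)\otimes V_2$ (see Section \ref{s:rep}). As in
\cite{AGW}, analytic statements are understood on each weight space, and
bounds such as $\Re s\gg0$ may depend on the weight space.

For a family $X$ of $\End(V_1\otimes V_2)$--valued functions, set
\[
X^\dagger_{V_1,V_2}(s)=(1\,2)\circ X_{V_2,V_1}(-s)^{-1}\circ(1\,2).
\]
The six properties in \cite[Thm.~2.2]{AGW} concern two meromorphic families
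$\RR^\uparrow$ and $\RR^\downarrow$. In the list below, $\RR$ is either of
them, and the sign $\pm$ is $+$ for $\uparrow$ and $-$ for $\downarrow$.
\begin{enumerate}[label=(R\arabic*)]
\item $\RR(s)$ is holomorphic for $\pm\Re s\gg0$, and tends to $1$ as
$\pm\Re s\to\infty$.
\item $(1\,2)\circ\RR_{V_1,V_2}(s)\colon V_1\otimes_sV_2\to
(V_2\otimes_{-s}V_1)(s)$ is a map of $Y$--modules, natural in $V_1$ and $V_2$.
\item $\RR$ satisfies \eqref{qybe} and the cabling identities
\begin{align*}
\RR_{V_1\otimes_{s_1}V_2,V_3}(s_2)
&=\RR_{V_1,V_3}(s_1+s_2)\,\RR_{V_2,V_3}(s_2),\\
\RR_{V_1,V_2\otimes_{s_2}V_3}(s_1+s_2)
&=\RR_{V_1,V_3}(s_1+s_2)\,\RR_{V_1,V_2}(s_1).
\end{align*}
\item $\RR_{V_1(a),V_2(b)}(s)=\RR_{V_1,V_2}(s+a-b)$ for all $a,b\in\C$.
\item $\RR^\downarrow=(\RR^\uparrow)^\dagger$.
\item $\RR^\uparrow$ and $\RR^\downarrow$ are asymptotic to the same power
series in $s^{-1}$, in the respective sectors $|\arg(\pm s)|<\pi-\delta$, for
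every $\delta>0$.
\end{enumerate}
The cabling identities incorporate a translation. We call them
\emph{unshifted} when $s_1=0$ in the first and $s_2=0$ in the second.

\subsection{Meromorphic $R$--matrices}\label{ss:main}
Let $c_0$ be the canonical central element of $\g$, and $c_1\in Y$ its
analogue of loop degree one, which is also central. Put
\begin{equation}\label{Z}
\ZZ^\uparrow(s)=\exp\Big(\kappa E_2(s)\,c_0\otimes c_0
+\kappa E_1(s)\,(c_0\otimes c_1-c_1\otimes c_0)\Big)
\end{equation}
and $\ZZ^\downarrow=(\ZZ^\uparrow)^\dagger$. Here $\kappa$ is the nonzero
real constant of Lemma \ref{ss:M}, and $E_1,E_2$ are the entire functions
\eqref{E}.

\begin{thm}
There are meromorphic, generically invertible functions
$\RR^\eta_{V_1,V_2}(s)$, for $V_1,V_2\in\cO$ and
$\eta\in\{\uparrow,\downarrow\}$, such that the following hold.
\begin{enumerate}[font=\upshape]
\item The functions $\RR^\eta$ satisfy {\rm(R2)--(R5)}, and are holomorphic
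for $\pm\Re s\gg0$.
\item The meromorphic functions $\overline\RR{}^\eta=(\ZZ^\eta)^{-1}\RR^\eta$
satisfy {\rm(R1), (R2), (R5), (R6)}, \eqref{qybe}, and the unshifted cabling
identities.
\item On modules of level zero, $\RR^\eta=\overline\RR{}^\eta$ satisfies all
of {\rm(R1)--(R6)}.
\end{enumerate}
\end{thm}

\subsection{Necessity of the central factor}\label{ss:nogo}
No other construction can merge the first two parts of this theorem.

\begin{thm}
No family of meromorphic functions $\RR^\uparrow_{V_1,V_2}(s)$, defined for
all $V_1,V_2\in\cO$, satisfies {\rm(R1)--(R4)}.
\end{thm}

\begin{rem}
The step of \cite{AGW} that fails is Corollary 7.7. It asserts that a certain
series remains translation invariant when its terms in $s^{-2}$ and $s^{-3}$
are removed. The sum of these terms is nonzero at nonzero level, and is not
translation invariant, since shifting $V_1$ does not move its pole at $s=0$.

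The conflict is also visible in \cite[Thm.~7.1]{AGW}. By part (3) there, the
coefficient of $s^{-1}$ in $\RR^0(s)$ is unchanged when $V_1$ is shifted by
$a$. The coefficient given in part (7) acquires a nonzero multiple of
$a^2c_0\otimes c_0$.
\end{rem}

\subsection{Rational $R$--matrices}\label{ss:rat}
On highest weight modules the central factor is a scalar, and disappears on
normalization.

\begin{thm}
Let $V_1,V_2\in\cO$ be generated by highest weight vectors $v_1,v_2$. The
quotient of $\RR^\eta_{V_1,V_2}(s)$ by its eigenvalue on $v_1\otimes v_2$ is
independent of $\eta$, rational in $s$, and equal to $1$ at $s=\infty$.
\end{thm}

\subsection{Outline of the paper}
Sections \ref{s:Y} and \ref{s:rep} fix notation. The element $T$ is
introduced in Section \ref{s:T}. The factors $\RR^-(s)$ and $\RR^0(s)$ are
constructed in Sections \ref{s:minus} and \ref{s:zero}, and combined in
Section \ref{s:full}. Appendix \ref{s:nogo}, on which nothing else depends,
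proves Theorem \ref{ss:nogo}.

\section{The affine Yangian}\label{s:Y}

\subsection{Affine Lie algebras}
Let $(a_{ij})_{i,j\in\mathbf I}$ be the Cartan matrix of $\g$, with
symmetrizing integers $d_i>0$, Cartan subalgebra $\h$, simple roots
$\alpha_i$ and simple coroots $h_i$. Choose $\rho^\vee\in\h$ with
$\alpha_i(\rho^\vee)=1$ for all $i$.

The matrix $\mathbf B=(b_{ij})=(d_ia_{ij})$ is positive semidefinite, and its
kernel is spanned by a vector $(a_i)$ of coprime positive integers
\cite[Ch.~4]{Kac}. Our assumption on the type means that
$a_{ij}a_{ji}\le3$ for $i\ne j$. Hence
\begin{equation}\label{edge}
i\ne j,\quad b_{ij}\ne0,\quad d_i\le d_j
\qquad\Longrightarrow\qquad d_i\mid d_j,\quad b_{ij}=-d_j.
\end{equation}

\subsection{The Yangian}
The algebra $Y_\hbar(\g)$ is generated by $\h$ and elements
$\xi_{i,r},x^\pm_{i,r}$, for $i\in\mathbf I$ and $r\ge0$, with the following
relations.
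\begin{enumerate}[label=(Y\arabic*)]
\item $\h$ and the $\xi_{i,r}$ generate a commutative subalgebra $Y^0$, and
$\xi_{i,0}=d_ih_i$.
\item $[h,x^\pm_{j,n}]=\pm\alpha_j(h)x^\pm_{j,n}$ for $h\in\h$.
\item $[y_{r+1},x^\pm_{j,n}]-[y_r,x^\pm_{j,n+1}]
=\pm\frac{\hbar b_{ij}}2(y_rx^\pm_{j,n}+x^\pm_{j,n}y_r)$ for
$y=\xi_i$ and $y=x_i^\pm$.
\item $[x^+_{i,r},x^-_{j,n}]=\delta_{ij}\xi_{i,r+n}$.
\item For $i\ne j$ and $m=1-a_{ij}$, the symmetrization in $r_1,\dots,r_m$ of
$\ad(x^\pm_{i,r_1})\cdots\ad(x^\pm_{i,r_m})\,x^\pm_{j,n}$ vanishes.
\end{enumerate}
The rescaling of Section \ref{ss:list} is $y_r\mapsto\hbar^ry_r$. From now
on, $\hbar=1$.

\subsection{Currents and shifts}
Put $\xi_i(u)=1+\sum_r\xi_{i,r}u^{-r-1}$ and
$x_i^\pm(u)=\sum_rx^\pm_{i,r}u^{-r-1}$, and define
\[
t_i(u)=\sum_{r\ge0}t_{i,r}u^{-r-1}=\log\xi_i(u),\qquad
B_i(z)=\sum_{r\ge0}t_{i,r}\frac{z^r}{r!},\qquad
c_r=\sum_ia_it_{i,r}.
\]
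Let $\ft\subset Y^0$ be the span of the $t_{i,r}$. The shift automorphism
$\tau_s$ fixes $\h$, and replaces $u$ by $u-s$ in $\xi_i(u)$ and
$x_i^\pm(u)$. Thus $\tau_sB_i(z)=e^{sz}B_i(z)$.

Write $q=e^{z/2}$, and let $M(z)$ be the symmetric matrix with entries
$M_{ij}=q^{b_{ij}}-q^{-b_{ij}}$. The logarithmic form of (Y2) and (Y3) is
\begin{equation}\label{comm}
[B_i(z),x^\pm_{j,n}]=\pm\frac{M_{ij}(z)}z\sum_{r\ge0}x^\pm_{j,n+r}\frac{z^r}{r!};
\end{equation}
see \cite[\S2.9]{GTL1} and \cite[\S2.6]{GTL2}. In particular,
$[t_{i,1},x^\pm_{j,n}]=\pm b_{ij}x^\pm_{j,n+1}$, so that
\begin{equation}\label{resolvent}
x_i^\pm(u)=\big(u\mp b_{ii}^{-1}\ad t_{i,1}\big)^{-1}x^\pm_{i,0},
\qquad \xi_i(u)=1+[x_i^+(u),x^-_{i,0}].
\end{equation}
Hence $\h$, the $x^\pm_{i,0}$ and the $t_{i,1}$ generate $Y$.

\section{Representations}\label{s:rep}

\subsection{The category $\cO$}
A $Y$--module lies in $\cO$ if it is a direct sum of finite--dimensional
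weight spaces $V[\mu]$, with weights in a finite union of cones
$\lambda-\sum_i\Z_{\ge0}\alpha_i$. By \eqref{resolvent}, $x_i^\pm(u)$ and
$\xi_i(u)$ are rational on each weight space, as noted in
\cite[Prop.~3.6]{GTL2}.

On a given weight space, $\oint$ stands for
$\frac1{2\pi\sqrt{-1}}\int_{|u|=R}$, where $|s|\gg R\gg0$. For example,
$x^\pm_{i,n}=\oint u^nx_i^\pm(u)\,du$. An integral such as
$\oint x_i^\pm(u)\otimes\xi_i(u+s)\,du$ is a finite sum of residues at the
poles of $x_i^\pm(u)$, and is therefore rational in $s$.

\subsection{The tensor product}
Put $\square_s(y)=\tau_s(y)\otimes1+1\otimes y$ and $\square=\square_0$.
These maps preserve commutators. For a positive root $\beta$, let
$\Omega_\beta\in\g_{-\beta}\otimes\g_\beta$ be the canonical element of the
invariant form, so that $\Omega_{\alpha_j}=x^-_{j,0}\otimes x^+_{j,0}$. The
sum $\Omega=\sum_{\beta>0}\Omega_\beta$ acts on $V_1\otimes V_2$ for
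$V_1,V_2\in\cO$. Put $\omega_i=[\xi_{i,0}\otimes1,\Omega]$.

Guay, Nakajima and Wendlandt \cite[\S4]{GNW} proved that the formulae
\[
\Delta(h)=\square(h),\qquad \Delta(x^\pm_{i,0})=\square(x^\pm_{i,0}),\qquad
\Delta(t_{i,1})=\square(t_{i,1})+\omega_i
\]
make $V_1\otimes V_2$ an object of $\cO$, and that this tensor product is
associative. One checks on generators that
$(V_1\otimes V_2)(s)=V_1(s)\otimes V_2(s)$. We write $\Delta_s(y)$ for the
action of $y\in Y$ on $V_1\otimes_sV_2$. It is a polynomial in $s$, because
\[
\Delta_s(t_{i,1})=\square(t_{i,1})+s\,\xi_{i,0}\otimes1+\omega_i.
\]

\subsection{Triangularity}\label{ss:tri}
Every operator below is homogeneous for the total weight. An operator $X$ on
$V_1\otimes V_2$ has \emph{height} $n$ if $[\rho^\vee\otimes1,X]=nX$. We
write $X_n$ for the component of height $n$ of an arbitrary $X$, and
$(\hgt\le n)$ for a sum of components of integer heights at most $n$. Such a
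sum is finite on each weight space. The next lemma is well known; compare
\cite{Kn}.

\begin{lem}
For $i\in\mathbf I$ and $y\in\ft$,
\begin{align*}
\Delta_s(x_i^+(u))&=x_i^+(u-s)\otimes1+\xi_i(u-s)\otimes x_i^+(u)+(\hgt\le-1),\\
\Delta_s(x_i^-(u))&=1\otimes x_i^-(u)+x_i^-(u-s)\otimes\xi_i(u)+(\hgt\le-2),\\
\Delta_s(y)&=\square_s(y)+(\hgt\le-1).
\end{align*}
\end{lem}

\begin{proof}
Replacing $V_1$ by $V_1(s)$, we may take $s=0$. Since
$\omega_i=-\sum_jb_{ij}\,x^-_{j,0}\otimes x^+_{j,0}+(\hgt\le-2)$, relation
(Y4) gives
\begin{align*}
b_{ii}^{-1}[\omega_i,x^+_{i,r}\otimes1]&=\xi_{i,r}\otimes x^+_{i,0}+(\hgt\le-1),\\
-b_{ii}^{-1}[\omega_i,1\otimes x^-_{i,r}]&=x^-_{i,0}\otimes\xi_{i,r}+(\hgt\le-2).
\end{align*}
The first two formulae follow by induction on $r$ from
$x^\pm_{i,r+1}=\pm b_{ii}^{-1}[t_{i,1},x^\pm_{i,r}]$. Bracketing the first
with $\square(x^-_{i,0})$ gives
$\Delta(\xi_i(u))=\xi_i(u)\otimes\xi_i(u)+(\hgt\le-1)$. The third formula is
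the logarithm of this.
\end{proof}

\subsection{Admissible operators}
We call an operator on a tensor product \emph{admissible} if it commutes with
the center of $Y$ acting on each factor separately. The elements of
$Y\otimes Y$ and the coefficients of $\Delta_s(y)$ are admissible, and so are
the height components of an admissible operator.

\subsection{Three factors}\label{ss:three}
Given $V_1,V_2,V_3\in\cO$ and $(u_1,u_2,u_3)\in\C^3$, put $U_k=V_k(u_k)$. For
a family $X$ satisfying (R4) and an ordering $a,b,c$ of $1,2,3$, write
\[
X_{a,b}=X_{U_a,U_b}(0),\qquad X_{ab,c}=X_{U_a\otimes U_b,U_c}(0),\qquad
X_{a,bc}=X_{U_a,U_b\otimes U_c}(0).
\]
We regard these as operators on $V_1\otimes V_2\otimes V_3$ by permuting the
factors. This notation is used for \emph{generic} $(u_k)$, that is, outside a
countable union of algebraic hypersurfaces. Generic points are dense.

\section{The element $T$}\label{s:T}

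In this section we invert $M(z)$, and obtain elements of $\ft$ which raise
the loop degree of all the $x_i^\pm$ at once.

\subsection{The quantum Cartan matrix}\label{ss:M}

\begin{lem}\leavevmode
\begin{enumerate}[font=\upshape]
\item $M(z)$ is invertible for $\Re z>0$.
\item The even, symmetric matrix $C(z)=zM(z)^{-1}$ satisfies
$C_{ij}(z)=\kappa a_ia_jz^{-2}+O(1)$ near $0$, for some real $\kappa\ne0$.
\item There is a polynomial $D=\sum_nm_nq^{-n}\in1+q^{-1}\Z[q^{-1}]$,
vanishing at $q=1$, such that $DM^{-1}$ has entries in $\Z[q^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $w=z/2$, $x=\Re w>0$, and
\[
N_{ij}=\frac{\sinh(b_{ij}w)}{\sinh(d_iw)\sinh(d_jw)},\qquad
p_i=\frac{\sinh(d_ix)}{|\sinh(d_iw)|}.
\]
Then $N_{ii}=2\coth(d_iw)$ has real part $2p_i^2\coth(d_ix)$. For $i,j$ as in
\eqref{edge}, $N_{ij}=-1/\sinh(d_iw)$. Moreover $p_i\le p_j$, by the triangle
inequality applied to $\sinh(d_jw)/\sinh(d_iw)$, which is a sum of
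exponentials. Hence
\[
|\Re N_{ij}|\le\frac{p_i^2}{\sinh(d_ix)}\le\frac{p_ip_j}{d_ix}
=-\frac{b_{ij}}x\cdot\frac{p_ip_j}{d_id_j}.
\]
As $N$ is symmetric, every nonzero $v\in\C^{\mathbf I}$ satisfies
\[
\Re(\bar v^{\,t}Nv)\ \ge\
\sum_i2p_i^2\Big(\coth(d_ix)-\frac1{d_ix}\Big)|v_i|^2
+\frac1x\sum_{i,j}b_{ij}\frac{p_i|v_i|}{d_i}\frac{p_j|v_j|}{d_j}.
\]
The first sum is positive and the second is nonnegative. So $N$ and $M$ are
invertible.

(2) For real $w=x\to0$ we have $p_i=1$, and the same inequality bounds $N$
below by a positive multiple of $x$. Thus $N^{-1}=O(x^{-1})$ and
$C=O(x^{-2})$. Being meromorphic and even, $C$ equals $C'z^{-2}+O(1)$, with
$C'$ real and symmetric. Now $(\mathbf B+O(z^2))\,C(z)=1$. This gives
$\mathbf BC'=0$, and also $C'\ne0$ because $\mathbf B$ is singular.

(3) By \eqref{edge}, $q^{-d_i-d_j}M_{ij}\in\delta_{ij}+q^{-1}\Z[q^{-1}]$.
Take for $D$ the determinant of this matrix.
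\end{proof}

\subsection{The elements $T_r$}
Put $P_j(z)=\sum_iC_{ji}(z)B_i(z)$, a Laurent series with coefficients in
$\ft$. By \eqref{comm},
\begin{equation}\label{P}
[P_j(z),x^\pm_{i,n}]=\pm\delta_{ij}\sum_{r\ge0}x^\pm_{i,n+r}\frac{z^r}{r!}.
\end{equation}
The polar part of $P_j(z)$ is therefore central. It equals
$\kappa a_j(c_0z^{-2}+c_1z^{-1})$, so $c_0$ and $c_1$ are central.

For $r\ge0$, let $T_r/r!$ be the coefficient of $z^r$ in $\sum_jP_j(z)$, and
put $T=T_1$. Then
\[
[T_r,x^\pm_{i,n}]=\pm x^\pm_{i,n+r}.
\]
In particular, $T_0-\rho^\vee$ is central. Since $\tau_sP_j(z)=e^{sz}P_j(z)$,
we have $\tau_sT\equiv T+s\rho^\vee$ and
$\tau_sT_2\equiv T_2+2sT+s^2\rho^\vee$ modulo the center. Consequently, on
admissible operators of height $n$,
\begin{equation}\label{adT}
\ad\square_s(T)=ns+\ad\square(T),\qquad \ad\square_s(T_2)=n^2s^2+O(s).
\end{equation}
Between two fixed weight spaces, these operators form a finite--dimensional
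space. For $n\ne0$, the map $\ad\square_s(T)$ is thus invertible on it for
all but finitely many $s$. We conclude:
\begin{equation}\label{sep}
\text{an admissible meromorphic $X(s)$ commuting with $\square_s(T)$ has
height $0$.}
\end{equation}

\subsection{The coproduct of $T$}\label{ss:Theta}

\begin{prop}
The operator $\Theta=\Delta_s(T)-\square_s(T)$ does not depend on $s$.
\end{prop}

\begin{proof}
By Lemma \ref{ss:tri}, $\Theta$ is a polynomial in $s$ whose coefficients are
admissible and of the form $(\hgt\le-1)$. In $Y$ we have
$[T-b_{ii}^{-1}t_{i,1},x^\pm_{i,0}]=0$ and $[T,t_{i,1}]=0$. Apply $\Delta_s$
and $\square_s$ to these relations and subtract:
\begin{gather}
[\Theta-b_{ii}^{-1}\omega_i,\ \square(x^\pm_{i,0})]=0,\label{th1}\\
[\Theta,\ \square(t_{i,1})+s\,\xi_{i,0}\otimes1]
+[\square(T)+s\rho^\vee\otimes1+\Theta,\ \omega_i]=0.\label{th2}
\end{gather}
Suppose that $\Theta=Ls^k+L's^{k-1}+\cdots$, with $k\ge1$ and $L\ne0$. By
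\eqref{th1}, $L$ commutes with $\square(x^\pm_{i,0})$. The coefficient of
$s^{k+1}$ in \eqref{th2} shows that $L$ commutes with $\xi_{i,0}\otimes1$.
The coefficient of $s^k$ then reads
\[
[L,\square(t_{i,1})]=\Big[\xi_{i,0}\otimes1,\
L'-[L+\delta_{k,1}\,\rho^\vee\otimes1,\ \Omega]\Big].
\]
The left side lies in the kernel of the semisimple operator
$\ad(\xi_{i,0}\otimes1)$, and the right side lies in its image. So both
vanish. It follows that $L$ commutes with
\[
\ad(\square(t_{i,1}))^r\,[\xi_{i,0}\otimes1,\square(x^\pm_{i,0})]
=(\pm b_{ii})^{r+1}\,x^\pm_{i,r}\otimes1
\]
for all $i$ and $r$. By (Y4) it commutes with every $\xi_{i,r}\otimes1$, and
hence with $T_0\otimes1$. Being admissible, it commutes with
$\rho^\vee\otimes1$. But $L$ has no component of height $0$, a contradiction.
\end{proof}

\section{Construction of $\RR^-(s)$}\label{s:minus}

\subsection{Statement}\label{ss:minus}

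\begin{thm}
For $V_1,V_2\in\cO$, there is an admissible rational function
$\RR^-_{V_1,V_2}(s)=1+(\hgt\le-1)$, of weight zero, with the following
properties.
\begin{enumerate}[font=\upshape]
\item It is natural in $V_1$ and $V_2$, equals $1$ at $s=\infty$, and
satisfies {\rm(R4)}.
\item The action $\Delta^{\mathrm D}_s=\Ad(\RR^-(s))\circ\Delta_s$ agrees with
$\square_s$ on $\h+\ft$, and
\begin{align*}
\Delta^{\mathrm D}_s(x^+_{i,0})
&=x^+_{i,0}\otimes1+\oint\xi_i(u-s)\otimes x_i^+(u)\,du,\\
\Delta^{\mathrm D}_s(x^-_{i,0})
&=1\otimes x^-_{i,0}+\oint x_i^-(u)\otimes\xi_i(u+s)\,du.
\end{align*}
\item In the notation of Section \ref{ss:three},
$\RR^-_{a,b}\,\RR^-_{ab,c}=\RR^-_{b,c}\,\RR^-_{a,bc}$.
\end{enumerate}
\end{thm}

The formulae in (2) are those of the Drinfeld coproduct of \cite{GTL3}.

\subsection{Definition and proof of (1)}
We solve $\RR^-\Delta_s(T)=\square_s(T)\RR^-$, that is,
$[\square_s(T),\RR^-]=\RR^-\Theta$. By \eqref{adT}, there is a unique
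admissible solution of the form $1+(\hgt\le-1)$. Its components are given by
$\RR^-_0=1$ and
\begin{equation}\label{rec}
\RR^-_{-n}=\big(\ad\square(T)-ns\big)^{-1}\sum_{m=0}^{n-1}\RR^-_{-m}\,\Theta_{m-n}
\qquad(n\ge1).
\end{equation}
By Proposition \ref{ss:Theta} and induction, they are rational and vanish at
$s=\infty$. Expanding \eqref{rec} in $s^{-1}$ shows that they are natural.

For $y\in\h+\ft$, the operator $\Delta^{\mathrm D}_s(y)$ commutes with
$\Delta^{\mathrm D}_s(T)=\square_s(T)$. By \eqref{sep} it equals its
component of height $0$, which is $\square_s(y)$ by Lemma \ref{ss:tri}. This
is the first assertion of (2).

The element $T$ acts on $V_1(a)\otimes_sV_2(b)$ as $\Delta_{s+a-b}(\tau_bT)$,
and $\tau_bT\in\ft$. So $\RR^-_{V_1,V_2}(s+a-b)$ solves the equation defining
$\RR^-_{V_1(a),V_2(b)}(s)$. This proves (R4).

\subsection{Proof of (2)}
Put $X^\pm=\Delta^{\mathrm D}_s(x^\pm_{i,0})$. In $Y$ we have
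$\ad(T)^2x^\pm_{i,0}=x^\pm_{i,2}=\pm\ad(T_2)\,x^\pm_{i,0}$. Therefore
\[
\big((\ad\square_s(T))^2\mp\ad\square_s(T_2)\big)X^\pm=0.
\]
By \eqref{adT}, the operator on the left is $(n^2\mp n)s^2+O(s)$ in height
$n$. Hence $X^+$ has components only in heights $1$ and $0$, and $X^-$ only
in heights $0$ and $-1$. By Lemma \ref{ss:tri}, the top components are
$X^+_1=x^+_{i,0}\otimes1$ and $X^-_0=1\otimes x^-_{i,0}$.

To find the other two, use
$(u\mp\ad\square_s(T))^{-1}X^\pm=\Delta^{\mathrm D}_s(x_i^\pm(u))$. By
\eqref{adT} and Lemma \ref{ss:tri}, the components of heights $0$ and $-1$,
respectively, are
\begin{align*}
(u-\ad\square(T))^{-1}X^+_0
&=\xi_i(u-s)\otimes x_i^+(u)+[\RR^-_{-1},\,x_i^+(u-s)\otimes1],\\
(u+\ad\square(T))^{-1}X^-_{-1}
&=x_i^-(u)\otimes\xi_i(u+s)+[\RR^-_{-1},\,1\otimes x_i^-(u+s)].
\end{align*}
In the second line we have replaced $u$ by $u+s$. Now apply $\oint du$. The
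left sides give $X^+_0$ and $X^-_{-1}$. The two commutators are holomorphic
inside the contour, and contribute nothing. This proves (2).

\subsection{Proof of (3)}
Let $F$ and $F'$ be the two sides. By (R4) and \eqref{rec}, they are rational
in $(u_k)$, and by naturality they are admissible. Each conjugates the action
of $T$ on $U_a\otimes U_b\otimes U_c$ to $T^{(1)}+T^{(2)}+T^{(3)}$, where
$T^{(k)}$ is the action on $U_k$. So $G=F'F^{-1}$ commutes with this sum.

Grade operators by the eigenvalues $(n_1,n_2,n_3)$ of $\ad\rho^\vee$ on the
three factors. As in \eqref{adT}, $\ad\sum_kT^{(k)}$ is $\sum_kn_ku_k$ plus
an operator independent of $(u_k)$. For generic $(u_k)$, it follows that $G$
has degree $(0,0,0)$.

The component of $F$ of degree $(0,0,0)$ is $1$. Indeed, the terms of
$\RR^-_{ab,c}-1$ have $n_c>0$, while those of $\RR^-_{a,b}-1$ have $n_c=0$
and $n_a<0$. Similarly, the component of $F'$ of this degree is $1$. Since
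$F'=GF$, we get $G=1$. \qed

\section{Construction of $\RR^0(s)$}\label{s:zero}

\subsection{Statement}\label{ss:zero}

\begin{thm}
For $V_1,V_2\in\cO$, there is a meromorphic, generically invertible function
$\RR^0_{V_1,V_2}(s)$ with the following properties.
\begin{enumerate}[font=\upshape]
\item It is natural, commutes with $Y^0\otimes Y^0$, and satisfies {\rm(R4)}.
Moreover,
\[
\RR^-_{1,2}\,\RR^0_{12,3}=\RR^0_{1,3}\,\RR^0_{2,3}\,\RR^-_{1,2},\qquad
\RR^-_{2,3}\,\RR^0_{1,23}=\RR^0_{1,3}\,\RR^0_{1,2}\,\RR^-_{2,3}.
\]
\item For $\epsilon\in\{1,-1\}$,
\begin{align*}
\Ad(\RR^0(s))^\epsilon(x^\pm_{i,n}\otimes1)
&=\oint u^n\,x_i^\pm(u)\otimes\xi_i(u+s)^{\pm\epsilon}\,du,\\
\Ad(\RR^0(s))^\epsilon(1\otimes x^\pm_{i,n})
&=\oint u^n\,\xi_i(u-s)^{\mp\epsilon}\otimes x_i^\pm(u)\,du.
\end{align*}
\item In each sector $|\arg s|<\pi-\delta$, the function
$\ZZ^\uparrow(s)^{-1}\RR^0(s)$ is holomorphic for $|s|\gg0$, and asymptotic
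to a power series $S(s)=1+O(s^{-1})$ with $S^\dagger=S$.
\end{enumerate}
\end{thm}

\subsection{The kernel}\label{ss:kernel}
Consider the Laurent series with coefficients in $\ft\otimes\ft$
\begin{align*}
K(z)&=\sum_{i,j}C_{ij}(z)\,B_i(-z)\otimes B_j(z)\\
&=\sum_jP_j(-z)\otimes B_j(z)=\sum_jB_j(-z)\otimes P_j(z).
\end{align*}
It satisfies
\begin{equation}\label{Ksym}
K_{21}(z)=K(-z),\qquad(\tau_a\otimes\tau_b)K(z)=e^{-(a-b)z}K(z).
\end{equation}
By Lemma \ref{ss:M}, its polar part is
\[
K_-(z)=\kappa\,c_0\otimes c_0\,z^{-2}+\kappa\,(c_0\otimes c_1-c_1\otimes c_0)\,z^{-1}.
\]
On a weight space, $t_i(u)$ converges near $\infty$, so $B_i(z)$ is entire of
exponential type. By Lemma \ref{ss:M}, $M(z)^{-1}$ is holomorphic for
$\Re z>0$ and bounded for $\Re z\gg0$. Hence $K(z)$ is holomorphic for
$\Re z>0$, and grows at most exponentially in each sector
$|\arg z|\le\pi/2-\delta$.

\subsection{The integral}
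Put $\phi(z)=\exp(-ze^{-1/z}\log z)$ for $\Re z>0$. This is a variant of
Lindel\"of's convergence factor. In each of the above sectors, and for every
$N$,
\[
\phi(z)=1+O(z^N)\quad(z\to0),\qquad \phi(z)=O(e^{-N|z|})\quad(z\to\infty).
\]
The second estimate holds because $\log|\phi(z)|=-\Re z\,\log|z|+O(|z|)$.

For a function $F$ with polar part $F_-$ at $0$, put
$I(F)=\int_0^\infty(F-\phi F_-)\,dz$. This finite part is linear in $F$, and
is the ordinary integral when $F$ has no pole at $0$. For $\Re s\gg0$, define
\[
\Lambda(s)=I\big(K(z)e^{-sz}\big),\qquad \RR^0(s)=\exp\Lambda(s).
\]
Comparing the polar parts of $K(z)e^{-sz}$ and $K(z)$ gives
\begin{equation}\label{split}
\RR^0(s)=\ZZ^\uparrow(s)\,\exp\int_0^\infty\big(K(z)-\phi(z)K_-(z)\big)e^{-sz}\,dz,
\end{equation}
where $\ZZ^\uparrow$ is given by \eqref{Z}, with the entire functions
\begin{equation}\label{E}
E_1(s)=\int_0^\infty\phi(z)\frac{e^{-sz}-1}z\,dz,\qquad
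E_2(s)=\int_0^\infty\phi(z)\frac{e^{-sz}-1+sz}{z^2}\,dz.
\end{equation}

\subsection{Meromorphic continuation}
The following argument is a Laplace transform version of
\cite[Thm.~5.5]{GTL3}. Restrict to a joint generalized eigenspace of
$Y^0\otimes Y^0$. There this algebra acts through a finite--dimensional
commutative algebra $\C\oplus\mathfrak m$, with $\mathfrak m$ nilpotent. Let
$\mathcal E$ be the ring of finite sums
\[
F(z)=\sum_{a\in\C}\big(n_a+zN_a(z)\big)e^{az},\qquad
n_a\in\Z,\quad N_a\in\mathfrak m[z].
\]
If $F(0)=0$, then
\[
\int_0^\infty F(z)e^{-sz}\frac{dz}z
=-\sum_an_a\log(s-a)+\sum_aN_a(-\partial_s)\frac1{s-a}.
\]
The right side runs exactly through the logarithms of the rational
$(\C\oplus\mathfrak m)$--valued functions equal to $1$ at $\infty$. Indeed,
such a function is a scalar one times a unipotent one, and $\exp$ and $\log$
are polynomial maps between $\mathfrak m$ and $1+\mathfrak m$.

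The Laplace transform of $B_i(z)$ is $\log\xi_i(s)$. Hence $zB_i(\pm z)$,
acting on either factor, lies in $\mathcal E$. With $D=\sum_nm_ne^{-nz/2}$ as
in Lemma \ref{ss:M}, the function
\[
zDK(z)=\sum_{i,j}(DM^{-1})_{ij}\;zB_i(-z)\otimes zB_j(z)
\]
then lies in $\mathcal E$ and vanishes at $0$. Therefore
\[
\prod_n\RR^0(s+n/2)^{m_n}=\exp I\big(DK(z)e^{-sz}\big)
\]
is a rational function equal to $1$ at $\infty$. Since $m_0=1$, this identity
continues $\RR^0(s)^{\pm1}$ meromorphically to $\C$, in steps of $1/2$ to the
left. It suffices to check identities in $s$ for $\Re s\gg0$.

\subsection{Proof of (1)}
The kernel $K$ is natural and commutes with $Y^0\otimes Y^0$, so the same is
true of $\RR^0$. Property (R4) follows from \eqref{Ksym}.

The coefficients of $K$ lie in $\ft\otimes\ft$. By Theorem \ref{ss:minus}
(2), $\RR^-_{1,2}$ therefore conjugates the kernel of the pair
$(U_1\otimes U_2,U_3)$ to the sum of the kernels of $(U_1,U_3)$ and
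$(U_2,U_3)$, which commute. Integrating and exponentiating gives the first
displayed identity. The second is obtained in the same way.

\subsection{Proof of (2)}
By \eqref{P},
\begin{align*}
[K(z),x^\pm_{i,n}\otimes1]&=\pm\oint u^ne^{-uz}\,x_i^\pm(u)\otimes B_i(z)\,du,\\
[K(z),1\otimes x^\pm_{i,n}]&=\pm\oint u^ne^{uz}\,B_i(-z)\otimes x_i^\pm(u)\,du.
\end{align*}
The right sides have no pole at $z=0$. The Laplace transforms of $B_i(z)$ and
$B_i(-z)$ are $t_i(s)$ and $-t_i(-s)$. Hence
\begin{align*}
[\Lambda(s),x^\pm_{i,n}\otimes1]&=\pm\oint u^n\,x_i^\pm(u)\otimes t_i(u+s)\,du,\\
[\Lambda(s),1\otimes x^\pm_{i,n}]&=\mp\oint u^n\,t_i(u-s)\otimes x_i^\pm(u)\,du.
\end{align*}
Since $\Lambda(s)$ commutes with $Y^0\otimes Y^0$, we may replace $u^n$ by any
power series convergent on the disc whose coefficients lie in $Y^0$, acting
on the factor that carries $t_i$. So these formulae can be iterated, and
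summing the exponential series gives (2).

\subsection{Proof of (3)}
Write $K(z)=K_-(z)+\sum_{n\ge0}K_nz^n$ near $0$. By the estimates on $K$ and
$\phi$, there are constants $A$ and $A_N$ such that
\[
\Big\|K(z)-\phi(z)K_-(z)-\sum_{n<N}K_nz^n\Big\|\le A_N|z|^Ne^{A|z|}
\qquad\text{for }|\arg z|\le\frac{\pi-\delta}2.
\]
For $|\arg s|<\pi-\delta$, take the integral in \eqref{split} along the ray
$\arg z=-\frac12\arg s$. On this ray, $\Re(sz)\ge|sz|\sin(\delta/2)$. By
Cauchy's theorem, this continues the integral analytically to all large $s$
in the sector. By the estimate, the integral equals
$\sum_{n<N}n!K_ns^{-n-1}+O(|s|^{-N-1})$ there. Thus
\[
S(s)=\exp\sum_{n\ge0}n!\,K_n\,s^{-n-1}.
\]
Finally, \eqref{Ksym} gives $(K_n)_{21}=(-1)^nK_n$, and so $S^\dagger=S$. \qed

\section{The full $R$--matrix}\label{s:full}

We now prove Theorems \ref{ss:main} and \ref{ss:rat}. Put
\[
\RR^+=(\RR^-)^\dagger,\qquad \RR^\uparrow=\RR^+\RR^0\RR^-,\qquad
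\RR^\downarrow=(\RR^\uparrow)^\dagger=\RR^+(\RR^0)^\dagger\RR^-.
\]
Then (R5) holds by definition. Naturality, (R4) and holomorphy are inherited
from the factors. The operation $\dagger$ preserves (R2) and \eqref{qybe},
and exchanges the two cabling identities. For (R2) and (R3), it is thus
enough to treat $\RR=\RR^\uparrow$.

\subsection{The intertwining property}
Write $\mathsf A=\Ad\RR^0(s)$ and $x^\pm=x^\pm_{i,0}$. By part (2) of Theorems
\ref{ss:minus} and \ref{ss:zero},
\[
\Delta^{\mathrm D}_s(x^+)=x^+\otimes1+\mathsf A^{-1}(1\otimes x^+),\qquad
\Delta^{\mathrm D}_s(x^-)=1\otimes x^-+\mathsf A^{-1}(x^-\otimes1).
\]
Now conjugate the action on $(V_2\otimes_{-s}V_1)(s)$ by
$(1\,2)\circ\RR^-_{V_2,V_1}(-s)$. By the same two results, $y\in\h+\ft$ then
acts by $\square_s(y)$, while $x^+$ and $x^-$ act by
\[
\mathsf A(x^+\otimes1)+1\otimes x^+\qquad\text{and}\qquad
\mathsf A(1\otimes x^-)+x^-\otimes1.
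\]
This action agrees with $\mathsf A\circ\Delta^{\mathrm D}_s$ on generators of
$Y$, which proves (R2).

\subsection{The cabling identities}
Let $F_{abc}$ be the common value of the two sides in Theorem \ref{ss:minus}
(3). By definition, $\RR^-_{b,a}\RR_{a,b}=\RR^0_{a,b}\RR^-_{a,b}$. By (R2)
and the naturality of $\RR^-$, we also have
$\RR^-_{ba,c}\RR_{a,b}=\RR_{a,b}\RR^-_{ab,c}$ and
$\RR^-_{a,cb}\RR_{b,c}=\RR_{b,c}\RR^-_{a,bc}$. Hence
\begin{equation}\label{swap}
F_{bac}\,\RR_{a,b}=\RR^0_{a,b}\,F_{abc},\qquad
F_{acb}\,\RR_{b,c}=\RR^0_{b,c}\,F_{abc}.
\end{equation}
Using Theorem \ref{ss:zero} (1) and then \eqref{swap}, we find
\begin{align*}
F_{312}\,\RR_{12,3}&=\RR^-_{1,2}\RR^0_{12,3}\RR^-_{12,3}
=\RR^0_{1,3}\RR^0_{2,3}F_{123}=F_{312}\,\RR_{1,3}\RR_{2,3},\\
F_{231}\,\RR_{1,23}&=\RR^-_{2,3}\RR^0_{1,23}\RR^-_{1,23}
=\RR^0_{1,3}\RR^0_{1,2}F_{123}=F_{231}\,\RR_{1,3}\RR_{1,2}.
\end{align*}
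By \eqref{swap} again, both sides of \eqref{qybe} equal
$F_{321}^{-1}\RR^0_{1,2}\RR^0_{1,3}\RR^0_{2,3}F_{123}$. In view of (R4), this
proves (R3) for generic $s_1=u_1-u_2$ and $s_2=u_2-u_3$.

To remove genericity, let $s_1$ range over a bounded set and let
$\Re s_2\gg0$. By \eqref{resolvent}, the bounds of Section \ref{ss:kernel}
for $V_1\otimes_{s_1}V_2$ are uniform in $s_1$. Together with \eqref{rec},
this shows that both sides of the first cabling identity are continuous in
$(s_1,s_2)$. The identity therefore holds for every $s_1$, first for
$\Re s_2\gg0$ and then by meromorphic continuation. The second identity is
treated in the same way. This completes the proof of Theorem \ref{ss:main} (1).

\subsection{Removing the central factor}
The factors $\ZZ^\eta$ are natural, and commute with all admissible
operators. These include the $\RR^\eta$, by naturality. Hence
$\overline\RR{}^\eta$ inherits (R2), (R5) and \eqref{qybe}. We have
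$\Delta(c_0)=\square(c_0)$ and
$\Delta(c_1)=\square(c_1)+[c_0\otimes1,\Omega]=\square(c_1)$. So $\ZZ^\eta$
satisfies the unshifted cabling identities, and therefore so does
$\overline\RR{}^\eta$.

The factors $\RR^\pm$ are rational and equal to $1$ at $\infty$. By Theorem
\ref{ss:zero} (3), $\overline\RR{}^\uparrow$ is thus asymptotic to
$\RR^+S\RR^-=1+O(s^{-1})$ in the required sectors. This series is fixed by
$\dagger$, so (R1) and (R6) follow. Finally, $\ZZ^\eta=1$ when $c_0$ acts by
zero on both factors. Theorem \ref{ss:main} is proved. \qed

\subsection{Proof of Theorem \ref{ss:rat}}\label{ss:ratproof}
The unipotent operators $\RR^\pm$ fix $v=v_1\otimes v_2$, which spans its
weight space. So it suffices to treat $\RR^0$ and $(\RR^0)^\dagger$. The
space $V_1\otimes V_2$ is spanned by the vectors $yv$, where $y$ is a product
of elements $x^-_{i,n}\otimes1$ and $1\otimes x^-_{i,n}$. The normalized
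$\RR^0(s)$ sends $yv$ to $\Ad(\RR^0(s))(y)\,v$. By Theorem \ref{ss:zero} (2),
this vector is rational in $s$, and tends to $yv$ as $s\to\infty$. The
operation $\dagger$ exchanges the two formulae in that statement, so
$(\RR^0)^\dagger$ gives the same vector. \qed

\appendix

\section{The obstruction at nonzero level}\label{s:nogo}

We prove Theorem \ref{ss:nogo}. Suppose that a family $\RR'$ satisfies
(R1)--(R4) with the sign $+$. We compare it with $\RR=\RR^\uparrow$.

\subsection{Highest weights}
The \emph{$\ell$--weight} of a joint eigenvector $v$ of $Y^0$ is the pair
$\Psi=(\lambda,(\beta_j)_j)$, where $\lambda\in\h^*$ is its weight and
$zB_j(z)v=\beta_j(z)v$. Such pairs lie in the $\Z[q^{\pm1}]$--module
$\h^*\oplus\C[[z]]^{\mathbf I}$, on which $q$ acts by
$(\lambda,\beta)\mapsto(\lambda,e^{z/2}\beta)$. This is the effect of the
shift $\tau_{1/2}$.

A simple module in $\cO$ is determined by its highest $\ell$--weight $\Psi$,
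and is denoted by $L(\Psi)$. Only its highest weight line is killed by all
the $x^+_{i,r}$. By Lemma \ref{ss:tri}, $L(\Psi+\Psi')$ is a subquotient of
$L(\Psi)\otimes L(\Psi')$.

We quote one case of the classification by Drinfeld polynomials
\cite[\S3]{GTL2}. If $\varpi_i(h_j)=\delta_{ij}$, then $\cO$ contains a
simple module of highest weight $\varpi_i$ with
$\xi_j(u)v=(1+\delta_{ij}d_i/u)v$ on its highest weight vector. Its highest
$\ell$--weight is
\[
\Psi_i=\big(\varpi_i,(\delta_{ij}(1-q^{-2d_i}))_j\big).
\]
Put also $A_i=(\alpha_i,(M_{ji})_j)$. Fix $k\in\mathbf I$, and let
$W=L(\Psi_k)$, with highest weight vector $w$.

\subsection{The two families differ by a character}

\begin{lem}
If $V\in\cO$ is simple, then $\RR'_{V,W}=g_V\,\RR_{V,W}$ for a nonzero scalar
meromorphic function $g_V$.
\end{lem}

\begin{proof}
The operator $G=\RR^-\RR^{-1}\RR'(\RR^-)^{-1}$ commutes with
$\Delta^{\mathrm D}_s(Y)$. It is admissible, because the center acts by
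scalars on $V$ and $W$. By \eqref{sep} it has height $0$. It therefore
commutes with $\square(T)$, and with the top components $x^+_{i,0}\otimes1$
and $1\otimes x^-_{i,0}$ of $\Delta^{\mathrm D}_s(x^\pm_{i,0})$. So it
commutes with all $x^+_{i,r}\otimes1$ and $1\otimes x^-_{i,r}$.

Let $v\in V$ be a highest weight vector, and $g_V$ the eigenvalue of $G$ on
$v\otimes w$. Then $G-g_V$ kills $v\otimes W$. Let $V^n$ be the sum of the
weight spaces of $V$ lying $n$ simple roots below the top. The operator
$G-g_V$ preserves $V^n\otimes W$, and its image there is killed by every
product of $n$ elements $x^+_{i,r}\otimes1$. As $V$ is simple, this image is
zero. Finally, $g_V\ne0$ by (R1).
\end{proof}

Both families satisfy (R2)--(R4). Hence a relation $\RR'_{V,W}=g_V\RR_{V,W}$
passes to subquotients with the same scalar, to tensor products with the
product of the scalars, and to $V(a)$ with the scalar $g_V(s+a)$. Thus
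$\Psi\mapsto g_{L(\Psi)}$ extends to a homomorphism $g$ from the group
generated by the highest $\ell$--weights to the group of nonzero meromorphic
functions. It satisfies $g(q\Psi)(s)=g(\Psi)(s+\frac12)$.

\subsection{The character is trivial on roots}

\begin{lem}
Each $A_i$ lies in the domain of $g$, and $g(A_i)=1$.
\end{lem}

\begin{proof}
Suppose that $\xi_i(u)v=(1+c/(u-b))v$, with $c\ne0$, on the highest weight
vector of a simple module. Then (Y4) gives $x^-_{i,r}v=b^rx^-_{i,0}v$ and
$x^-_{i,0}v\ne0$. So the weight space lying $\alpha_i$ below the top is a
line. For $L(\Psi_i)$ we have $b=0$, and this line has $\ell$--weight
$\Psi_i-A_i$ by \eqref{comm}.

Let $V=L(\Psi_i)\otimes L(\Psi_i)(d_i)$, with top $\ell$--weight
$\Psi=(1+q^{2d_i})\Psi_i$. The space $V[2\varpi_i-\alpha_i]$ has dimension
two. By Lemma \ref{ss:tri}, its $\ell$--weights are $\Psi-A_i$ and
$\Psi-q^{2d_i}A_i$. On the top vector, $\xi_i(u)=(u+d_i)/(u-d_i)$, so the
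corresponding weight space of $L(\Psi)$ is only a line. Hence $V$ also has a
subquotient $L(\Psi-q^mA_i)$, with $m\in\{0,2d_i\}$. Therefore
$g(\Psi)=g_V=g(\Psi-q^mA_i)$, and so $g(A_i)=1$.
\end{proof}

\subsection{End of the proof}
Write $\Psi_k=(\varpi_k,\beta)$, and put $\gamma=DM^{-1}\beta$. By Lemma
\ref{ss:M} (3), $D$ and the entries $\gamma_i$ lie in $\Z[q^{-1}]$, and they
all vanish at $q=1$. Hence $D\Psi_k=\sum_i\gamma_iA_i$, both sides having
weight zero. It follows that $f=g(\Psi_k)$ satisfies
\begin{equation}\label{recurrence}
\prod_jf(s-j/2)^{m_j}=1.
\end{equation}

On $w\otimes w$, both $\RR'$ and $\overline\RR{}^\uparrow$ tend to $1$ as
$s\to+\infty$. Since $c_0$ acts on $W$ by $a_kd_k$, and $c_1$ by a scalar,
\[
f(s)\exp\big(\kappa(a_kd_k)^2E_2(s)\big)\longrightarrow1.
\]
Now $E_2''(s)=\int_0^\infty\phi(z)e^{-sz}dz\sim1/s$, so $E_2(s)\sim s\log s$.
Thus $y_n=\log|f(n/2)|$ is defined for large $n$, and $y_n\sim c\,n\log n$
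with $c\ne0$.

By \eqref{recurrence}, the sequence $y_n$ satisfies a linear recurrence with
constant coefficients. So $U(x)=\sum_ny_nx^n$ is a rational function. But as
$x\to1^-$, we have $(1-x)^2|U(x)|\to\infty$ and $(1-x)^3U(x)\to0$. No
rational function behaves in this way. \qed

\begin{thebibliography}{GTLW}

\bibitem[AGW]{AGW}
A.~Appel, S.~Gautam and C.~Wendlandt,
\emph{The R-matrix of the affine Yangian}, arXiv:2309.02377.

\bibitem[Dr]{Dr}
V.~G.~Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation},
Soviet Math. Dokl. \textbf{32} (1985), 254--258.

\bibitem[FH]{FH}
E.~Frenkel and D.~Hernandez,
\emph{Baxter's relations and spectra of quantum integrable models},
Duke Math. J. \textbf{164} (2015), 2407--2460.

\bibitem[GTL1]{GTL1}
S.~Gautam and V.~Toledano Laredo, \emph{Yangians and quantum loop algebras},
Selecta Math. \textbf{19} (2013), 271--336.

\bibitem[GTL2]{GTL2}
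S.~Gautam and V.~Toledano Laredo,
\emph{Yangians, quantum loop algebras, and abelian difference equations},
J. Amer. Math. Soc. \textbf{29} (2016), 775--824.

\bibitem[GTL3]{GTL3}
S.~Gautam and V.~Toledano Laredo,
\emph{Meromorphic tensor equivalence for Yangians and quantum loop algebras},
Publ. Math. IH\'ES \textbf{125} (2017), 267--337.

\bibitem[GTLW]{GTLW}
S.~Gautam, V.~Toledano Laredo and C.~Wendlandt,
\emph{The meromorphic R-matrix of the Yangian},
Progr. Math. \textbf{340} (2021), 201--269.

\bibitem[GNW]{GNW}
N.~Guay, H.~Nakajima and C.~Wendlandt,
\emph{Coproduct for Yangians of affine Kac--Moody algebras},
Adv. Math. \textbf{338} (2018), 865--911.

\bibitem[He]{He}
D.~Hernandez, \emph{Stable maps, Q-operators and category $\cO$},
arXiv:1902.02843.

\bibitem[Kac]{Kac}
V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[KT]{KT}
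S.~M.~Khoroshkin and V.~N.~Tolstoy, \emph{Yangian double},
Lett. Math. Phys. \textbf{36} (1996), 373--402.

\bibitem[Kn]{Kn}
H.~Knight, \emph{Spectra of tensor products of finite dimensional
representations of Yangians}, J. Algebra \textbf{174} (1995), 187--196.

\bibitem[MO]{MO}
D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology},
Ast\'erisque \textbf{408} (2019).

\bibitem[Zh]{Zh}
H.~Zhang, \emph{Unitriangular R-matrices of quantum affine algebras and
Yangians via Theta series}, arXiv:2607.02287.

\end{thebibliography}

\end{document}
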